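\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{T}}
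\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Phase diagrams of simple nuclear C*-algebras]{Toeplitz-Pimsner algebras and the phase diagrams of simple nuclear C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible configurations of equilibrium states for flows on a given unital, separable, simple, nuclear and $\Z$-stable C*-algebra $A$.
We prove that a proper simplex bundle over the real line is the KMS bundle of a flow on $A$ if and only if its fibre at zero is the tracial simplex of $A$.
There is no restriction on the real rank, on the K-theory or on the range of temperatures, and the Universal Coefficient Theorem is not assumed.
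The flows come from Toeplitz-Pimsner algebras of correspondences that have infinite rank but finite dimension.
For those, the subinvariance condition of Laca and Neshveyev selects the prescribed states while the KK-class stays fixed.
When $A$ is finite we obtain every compact bundle from the gauge action of a correspondence of finite rank.
We also prescribe limits at zero temperature, and phase diagrams in several parameters.
\end{abstract}

\maketitle

\section{Introduction}

A C*-correspondence $X$ over a C*-algebra $D$ generates the Toeplitz-Pimsner algebra $\T_X$ of creation operators on its Fock space \cite{Pim97}.
These algebras and their quotients include the Cuntz algebras, the graph algebras and the crossed products by endomorphisms, and they come with natural time evolutions.
Two features make $\T_X$ tractable.
Its KK-class is that of $D$, and its equilibrium states are governed by the states of $D$ that are subinvariant for a transfer operator \cite{LacNes04}.

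The Kubo-Martin-Schwinger states of a time evolution form a Choquet simplex at each inverse temperature.
Together these simplices make up the phase diagram of the system, which is an invariant for equivariant isomorphisms.
For the gauge action of a correspondence of finite rank, Kakariadis \cite{Kak17} parametrized the simplices by traces on the coefficient algebra and located the critical temperature by means of entropy.
For finite graphs his analysis recovers the finitely many phase transitions found in \cite{HLRS15}.
Here we solve the inverse problem.
We fix both the algebra and the phase diagram, and we construct the dynamics.

\subsection{Motivation}

Let $\si$ be a flow on a unital separable C*-algebra $A$, and write $\Eq_\be(A)$ for its equilibrium states at inverse temperature $\be$.
The \emph{KMS bundle} of $\si$ is
\begin{equation}
S^\si := \{(\vphi,\be) \mid \be \in \bR, \ \vphi \in \Eq_\be(A)\}.
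\end{equation}
It is a proper simplex bundle over $\bR$ (Definition \ref{D:bundle}), and its fibre at zero is the simplex $\Tr(A)$ of tracial states.
Bratteli, Elliott, Herman and Kishimoto \cite{BEH80, BEK80, BEK86} showed that such bundles can be extremely varied if the algebra is allowed to depend on the bundle.

For a fixed algebra the picture emerged much later.
Powers and Sakai \cite{PowSak75} proved that an approximately inner flow on a unital C*-algebra with a trace has equilibrium states at every temperature.
Their conjecture that all flows on UHF algebras are approximately inner was disproved by Matui and Sato \cite{MatSat14}.
Following Thomsen's work \cite{Tho21}, bundles with the correct fibre at zero have been realized in the following cases:
\begin{enumerate}
\item[(a)] all bundles on infinite-dimensional simple AF algebras, by Elliott-Thomsen \cite{EllTho21};
\item[(b)] compact bundles on the Jiang-Su algebra $\Z$, and all bundles on UCT Kirchberg algebras with torsion-free $K_1$, by Elliott-Sato-Thomsen \cite{EST22};
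\item[(c)] all bundles on $\Z$-stable algebras with a unique trace, by Elliott-Sato \cite{EllSat22};
\item[(d)] all bundles on UCT Kirchberg algebras, and compact bundles on finite classifiable algebras of real rank zero, by Neagu \cite{Nea24}.
\end{enumerate}
For algebras with several traces these results do not cover positive real rank, and they cover unbounded bundles only in the AF case.
For algebras with several traces or with none they require the UCT.
This leaves the following question.

\begin{quote}
\textbf{Q.} Does a simple nuclear $\Z$-stable C*-algebra impose any constraint on its phase diagrams, other than through its traces?
\end{quote}

\subsection{Realization}

We show that it does not.

\begin{mainthm}
Let $A$ be a unital, separable, simple, nuclear and $\Z$-stable C*-algebra, and let $(S,\pi)$ be a proper simplex bundle over $\bR$.
There is a flow on $A$ whose KMS bundle is isomorphic to $(S,\pi)$ if and only if $\pi^{-1}(0)$ is affinely homeomorphic to $\Tr(A)$.
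\end{mainthm}

The condition is plainly necessary.
Sufficiency is Theorem \ref{T:finite} when $\Tr(A) \neq \emptyset$, and Theorem \ref{T:infinite} when $\Tr(A) = \emptyset$.
Our flows fix every trace, so sufficiency also holds under the convention that equilibrium states at $\be = 0$ are the invariant traces.

Suppose that $A$ has a trace and $S$ is compact.
Then we can choose the flow to be the gauge action of a Cuntz-Pimsner algebra $\O_Y \simeq A$, with $Y$ of finite rank (Corollary \ref{C:rank}).
Hence the infinite parts of the Wold decomposition studied in \cite{Kak17, LacNes04} can form any compact simplex bundle over the positive temperatures, even when $\O_Y$ is prescribed.

\subsection{Subinvariance}

The proofs of (a)--(d) rest on corners of crossed products by $\mathbb{Z}$, where one ordered group has to encode both the bundle and the K-theory of the algebra.
In a Toeplitz-Pimsner algebra these two tasks separate.
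The KK-class does not depend on $X$, while $X$ selects the equilibrium states through the inequality
\begin{equation}\label{eq:sub}
F_\be \vphi \leq \vphi
\end{equation}
for its transfer operator $F_\be$.
This inequality is due to Laca and Neshveyev \cite{LacNes04}.
The use of $\T_X$ to produce a simple algebra in a given KK-class goes back to Kumjian \cite{Kum04}, whose algebras are purely infinite.

We add three ingredients.
First, we use the Razak-Jacelon algebra $\W$ to build correspondences with an arbitrary continuous transfer operator on traces.
They can be made as small as we please, so an infinite direct sum of them gives a simple algebra $\T_X$ that still has traces.

Second, we make (\ref{eq:sub}) select exactly one fibre.
As in \cite{BEK80}, a compact bundle sits inside a single simplex on which functions of $\pi$ act by multiplication.
We arrange that $F_\be$ is multiplication by
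\begin{equation}
\cosh(\pi - \be) = \tfrac12 e^{\pi} e^{-\be} + \tfrac12 e^{-\pi} e^{\be}.
\end{equation}
This function is at least one, so (\ref{eq:sub}) holds only where $\pi = \be$.

Third, for unbounded bundles we couple the coefficient algebra to a product flow on $\Z$, which acts as a thermometer.
It converts $\be$ into a probability $p(\be)$, and we use the bounded function $1 + (p(\pi) - p(\be))^2$ in place of $\cosh(\pi-\be)$.

The resulting algebra is identified with $A$ by the classification results listed in Section \ref{Ss:class}.
One of them, Schafhauser's KK-rigidity theorem \cite{Sch24}, is cited from a preprint.
It is needed only if $A$ does not satisfy the UCT.

\subsection{States at zero temperature}

In the setting of \cite{Kak17} the limits of equilibrium states as $\be \uparrow \infty$ form a simplex of traces.
Our construction controls these limits as well (Theorem \ref{T:infty}).
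For example, on every finite $A$ as above there is a flow with a unique equilibrium state at each $\be \neq 0$, whose KMS${}_\infty$-states form any prescribed metrizable continuum.

\section{Preliminaries}

\subsection{Kubo-Martin-Schwinger states}

A \emph{flow} on a C*-algebra $B$ is a point-norm continuous action $\si$ of $\bR$.
A positive functional $\vphi$ is \emph{$(\si,\be)$-KMS} if
\begin{equation}\label{eq:kms}
\vphi(fg) = \vphi(g \si_{i\be}(f))
\end{equation}
for all analytic $f$ and all $g \in B$.
The elements $f$ that satisfy (\ref{eq:kms}) for all $g$ form an algebra, and it suffices that they include a dense invariant $*$-subalgebra \cite[Section 5.3]{BraRob97}.
We write $\Eq_\be(B)$ for the KMS states.
If $\be = 0$ or $\si$ is trivial, then $\Eq_\be(B) = \Tr(B)$.

\begin{remark}\label{R:tensor}
Let $B_1$ and $B_2$ carry flows, with $B_2$ unital and $\Eq_\be(B_2) = \{\vphi_2\}$.
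If $\psi \in \Eq_\be(B_1 \otimes B_2)$ and $b \in B_1$ is positive, then $\psi(b \otimes \cdot)$ is a KMS functional on $B_2$, and so it is a multiple of $\vphi_2$.
Thus $\vphi \mapsto \vphi \otimes \vphi_2$ is a bijection from $\Eq_\be(B_1)$ onto $\Eq_\be(B_1 \otimes B_2)$.
\end{remark}

\begin{definition}\label{D:bundle}
Let $\Omega$ be a second countable locally compact Hausdorff space.
A \emph{proper simplex bundle} over $\Omega$ is another such space $S$, with a proper continuous map $\pi \colon S \to \Omega$, such that:
\begin{enumerate}
\item each fibre $S_\om := \pi^{-1}(\om)$ is empty or a Choquet simplex in the relative topology;
\item the continuous real functions on $S$ that are affine on fibres separate points.
\end{enumerate}
An \emph{isomorphism} is a homeomorphism over $\Omega$ that is affine on fibres.
\end{definition}

KMS bundles of flows on unital separable C*-algebras are proper simplex bundles \cite{BEK80, EllTho21}.
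By properness, a continuous bijection over $\Omega$ between two bundles is a homeomorphism.

Let $S$ be a bundle over $\bR^n$ with one-point compactification $S \cup \{\ast\}$, and let $\Omega = [-\infty,\infty]^n$.
Then
\begin{equation}\label{eq:comp}
\ol{S} := \{(s,\pi(s)) \mid s \in S\} \cup (\{\ast\} \times \partial\Omega)
\end{equation}
is a proper simplex bundle over $\Omega$ that restricts to $S$ over $\bR^n$.
To separate the points of a fibre of $S$, multiply a separating function by a compactly supported function of $\pi$.

\subsection{C*-correspondences}

All our correspondences are countably generated, and their left actions are non-degenerate.
We regard $D$ as a subalgebra of $\T_X$, and we write $t(\xi)$ for the creation operator of $\xi \in X^{\otimes n}$.

A \emph{frame} of $X$ is a countable family $(x_i)$ with $\xi = \sum_i x_i \sca{x_i,\xi}$ for all $\xi \in X$.
The tensors $x_\mu = x_{\mu_1} \otimes \cdots \otimes x_{\mu_n}$ then form a frame of $X^{\otimes n}$.
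We put $x_\emptyset = 1$, and for this purpose we build the Fock space over the unitization when $D$ is not unital.
The elements $t(x_\mu) a t(x_\nu)^*$ with $a \in D$ span a dense subspace of $\T_X$.

We use two facts.
\begin{enumerate}
\item[(P1)] Let $D$ be separable and nuclear, and let $X$ be full with injective left action.
Then $\T_X$ is nuclear \cite[Theorem 7.2]{Kat04}, and $D \subseteq \T_X$ is a KK-equivalence \cite[Theorem 4.4]{Pim97}.
\item[(P2)] Let $X = \bigoplus_k X_k$ be a direct sum of correspondences.
A representation of $\T_X$ on $H$ is faithful if $D$ acts faithfully on the orthogonal complement of $\sum_{k \in K} t(X_k)H$ for every finite set $K$ \cite[Theorem 3.1]{FowRae99}.
\end{enumerate}

A bounded trace $s$ on a C*-algebra $I$ has a canonical strictly continuous extension $\wt{s}$ to $M(I)$.
If $I \subseteq D \subseteq M(I)$ and $\tau$ is a trace on $D$ that restricts to $s$, then $\tau \geq \wt{s}$ on $D$.

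\subsection{Results from classification theory}\label{Ss:class}

We call a C*-algebra \emph{regular} if it is separable, simple, nuclear and $\Z$-stable.
We use the following results.

\begin{enumerate}
\item[(C1)] The algebra $\Z$ is unital and regular, and has a unique tracial state $\tau_\Z$.
It is isomorphic to $\Z^{\otimes\infty}$, and $\bC \subseteq \Z$ is a KK-equivalence.
If $B$ is unital and $\Z$-stable, there is an isomorphism $B \otimes \Z \simeq B$ under which $\tau \otimes \tau_\Z$ corresponds to $\tau$ for all $\tau \in \Tr(B)$ \cite{JiaSu99}.
There is a selfadjoint element of $\Z$ that is uniformly distributed on an interval \cite[Theorem 2.1]{Ror04}.

\item[(C2)] The algebra $\W$ is non-unital, regular and KK-equivalent to zero.
Its densely defined lower semicontinuous traces are the multiples of one tracial state $\tau_\W$ \cite{Jac13}.
It has a trace-preserving embedding into $\Z$ \cite{JacWin14, Rob12}.
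The corona $M(\W)/\W$ is simple and purely infinite \cite{Lin04, LinNg23}.

\item[(C3)] Let $B$ and $B'$ be unital, separable, simple and nuclear, with traces.
Identify $\Tr(B \otimes \W)$ with $\Tr(B)$ through $\tau \mapsto \tau \otimes \tau_\W$, and likewise for $B'$.
Then every affine homeomorphism $\Tr(B') \to \Tr(B)$ is induced by an isomorphism $B \otimes \W \to B' \otimes \W$.
This is the classification of KK-contractible algebras \cite[Theorem 7.5]{EGLN20}, together with \cite{CasEvi20, Raz02}.

\item[(C4)] Let $A \subseteq B$ be a unital inclusion of unital regular C*-algebras.
If it is a KK-equivalence and the restriction $\Tr(B) \to \Tr(A)$ is bijective, then $A \simeq B$ \cite{Sch24}.
Under the UCT this is a case of the classification theorem; see \cite{CGSTW23}.

\item[(C5)] A regular C*-algebra without non-zero densely defined lower semicontinuous traces is purely infinite and $\O_\infty$-stable \cite[Section 5]{Ror04}.
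Such an algebra embeds in $\O_2$ \cite{KirPhi00}.
Two unital ones are isomorphic if there is a KK-equivalence between them that preserves the class of the unit \cite{Phi00}.
\end{enumerate}

\section{Characterization of equilibrium states}

\begin{definition}
Let $\si$ be a flow on a separable C*-algebra $D$.
A \emph{framed correspondence} over $(D,\si)$ is a correspondence $X$ with a frame $(x_i)$ and a strongly continuous one-parameter group of isometries $U$, such that
\[
U_r(a \xi b) = \si_r(a) U_r(\xi) \si_r(b), \quad
\sca{U_r\xi, U_r\eta} = \si_r(\sca{\xi,\eta}), \quad
U_r x_i = e^{ir\om_i} x_i
\]
for some real numbers $\om_i$.
Its \emph{transfer operator} at $\be$ sends a KMS functional $\vphi$ to the weight
\begin{equation}
F_\be\vphi(a) := \sum_i e^{-\be\om_i} \vphi(\sca{x_i, a x_i}) \quad \text{for } a \geq 0.
\end{equation}
We call $X$ \emph{minimal} if $\sca{X, JX}$ spans a dense subspace of $D$ for every non-zero ideal $J$ of $D$.
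\end{definition}

A minimal correspondence is full and has injective left action.
Transfer operators add under direct sums and multiply under external tensor products.
The flow extends to $\T_X$ by $\si_r(t(\xi)) = t(U_r\xi)$, and we put $\om_\mu = \om_{\mu_1} + \cdots + \om_{\mu_n}$.

The next proposition is a version of the theorem of Laca and Neshveyev \cite{LacNes04}, and the existence proof follows their perturbation argument.
We need all real $\be$ and frequencies $\om_i$ of any sign, so we replace their positive energy condition by a multiplicity condition.

\begin{proposition}\label{P:char}
Let $Y$ be a framed correspondence over $(D,\si)$ and let $X = Y \oplus Y$.
For every $\be \in \bR$, restriction to $D$ is a bijection
\[
\Eq_\be(\T_X) \to \{\vphi \in \Eq_\be(D) \mid F_\be\vphi \leq \vphi\},
\]
where $F_\be$ is the transfer operator of $X$.
The state $\psi$ that extends $\vphi$ satisfies
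\begin{equation}\label{eq:state}
\psi(t(x_\mu) a t(x_\nu)^*) = \delta_{|\mu|,|\nu|} \, e^{-\be\om_\mu} \vphi(a \sca{x_\nu,x_\mu}) \quad \text{for } a \in D.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi \in \Eq_\be(\T_X)$ and $\vphi = \psi|_D$.
We work on the GNS space $H$ of $\psi$.
For a word $w$ on $\{1,2\}$, let $Y_w \subseteq X^{\otimes|w|}$ be the tensor product of the corresponding copies of $Y$.
Let $P_w$ be the projection onto the closed span of $t(Y_w)H$.

The projection $P_w$ commutes with $D$.
It is the strong limit of the finite sums $\sum t(x_\mu)t(x_\mu)^*$ over the frame of $Y_w$.
These sums are fixed by $\si$, so $\psi(P_w g) = \psi(g P_w)$ for $g \in \T_X$.
For $a \geq 0$ the KMS condition gives
\[
F_\be\vphi(a) = \sum_i \psi(t(x_i)t(x_i)^* a) = \psi((P_1+P_2)a) \leq \vphi(a).
\]

The KMS condition also shows that $\psi(P_w)$ depends only on $|w|$.
The projections of words of the same length are orthogonal, so $\psi(P_w) \leq 2^{-|w|}$.
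Let $\xi \in Y_w$ with $|w| \geq 1$.
Then $t(\xi)P_v = P_{wv}t(\xi)$ for every word $v$, and hence
\[
\psi(t(\xi)) = \psi(P_w t(\xi)) = \psi(t(\xi)P_w) = \psi(P_{ww}t(\xi)) = \cdots = \psi(P_{w^m}t(\xi)).
\]
The last term tends to zero as $m \to \infty$.
Thus $\psi$ vanishes on $t(X^{\otimes n})$ for $n \geq 1$.
Moving $t(x_\mu)$ to the right by (\ref{eq:kms}) now gives (\ref{eq:state}), and so restriction is injective.

For surjectivity let $\vphi \in \Eq_\be(D)$ satisfy $F_\be\vphi \leq \vphi$.
Given a KMS functional $\vphi_0 \leq \vphi$, use the Fock representation to define
\[
\psi_n(g) := \sum_{|\mu| = n} e^{-\be\om_\mu} \vphi_0(\sca{x_\mu, g x_\mu}) \quad \text{for } g \in \T_X.
\]
This is a positive functional with $\psi_n|_D = F_\be^n\vphi_0 \leq \vphi$.
Let $f$ be either an analytic element of $D$, in which case put $k=0$, or some $t(x_i)$, in which case put $k=1$.
We have
\[
\si_{i\be}(\sca{x_\nu, f x_\mu}) = e^{\be(\om_\nu - \om_\mu)} \sca{x_\nu, \si_{i\be}(f)x_\mu}.
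\]
Summing over $|\mu| = n$ and $|\nu| = n+k$, we obtain
\begin{align}\label{eq:swap}
\psi_{n+k}(fg)
&= \sum_{\nu,\mu} e^{-\be\om_\nu} \vphi_0(\sca{x_\nu, f x_\mu}\sca{x_\mu, g x_\nu}) \notag \\
&= \sum_{\mu,\nu} e^{-\be\om_\mu} \vphi_0(\sca{x_\mu, g x_\nu}\sca{x_\nu, \si_{i\be}(f) x_\mu})
= \psi_n(g\si_{i\be}(f)).
\end{align}
By the Cauchy-Schwarz inequality the double sum is absolutely bounded by $\|f\|\,\|g\|$, so the change of order is legitimate.

Taking $k=0$, $n=1$ and $\vphi_0 = \vphi$ shows that $F_\be\vphi$ is KMS.
For $0<\lambda<1$ we may therefore take $\vphi_0 = \vphi - \lambda F_\be\vphi$, and put $\psi^\lambda := \sum_{n \geq 0} \lambda^n\psi_n$.
The sum telescopes on $D$ and gives $\psi^\lambda|_D = \vphi$, so $\psi^\lambda$ is a state.
Since $\psi_0(t(x_i)g) = 0$, equation (\ref{eq:swap}) yields
\[
\psi^\lambda(fg) = \lambda^k \psi^\lambda(g\si_{i\be}(f)).
\]
Let $\psi$ be a weak*-limit point as $\lambda \uparrow 1$.
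It extends $\vphi$, and it satisfies (\ref{eq:kms}) for the generators $f$ above.
By taking adjoints it also does so for the $t(x_i)^*$.
Hence $\psi \in \Eq_\be(\T_X)$.
\end{proof}

\begin{definition}
A family $F = (F_\be)_{\be \in \bR}$ of maps on the sets $\Eq_\be(D)$ is \emph{attainable} if, for every $c>0$, there is a minimal framed correspondence with transfer operators $cF_\be$.
\end{definition}

Finite sums of attainable families are attainable.

\begin{theorem}\label{T:cut}
Let $\si$ be a flow on a separable nuclear C*-algebra $D$, and let $F$ be attainable.
Then there is a regular C*-algebra $\P$ with a flow, and a non-degenerate equivariant inclusion $D \subseteq \P$, such that:
\begin{enumerate}
\item the inclusion is a KK-equivalence;
\item for every $\be \in \bR$, restriction is a bijection from $\Eq_\be(\P)$ onto the set of $\vphi \in \Eq_\be(D)$ with $F_\be\vphi \leq \vphi$.
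\end{enumerate}
\end{theorem}

\begin{proof}
For $k \geq 1$ choose a minimal framed correspondence $Y_k$ with transfer operators $2^{-k-1}F_\be$.
Put
\[
Y := \bigoplus_k Y_k, \quad X := Y \oplus Y, \quad \P := \T_X \otimes \Z,
\]
with the trivial flow on $\Z$.
The transfer operators of $X$ are the $F_\be$.
Items (1) and (2) follow from (P1), (C1), Proposition \ref{P:char} and Remark \ref{R:tensor}.

It remains to show that $\T_X$ is simple.
Consider a non-zero representation on $H$, and let $J$ be its kernel in $D$.
Then $J \neq D$ and $\sca{X,JX} \subseteq J$, so $J = 0$ by minimality.
Consequently $t$ is isometric in this representation.
Since $D$ acts faithfully on each $Y_k$, it acts faithfully on each of the mutually orthogonal spaces $\ol{t(Y_k)H}$.
There are infinitely many of those, so the representation is faithful by (P2).
\end{proof}

\section{Transfer operators}

We now produce attainable families.
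The first step removes K-theory from the problem by tensoring with $\W$.
We write $\tr$ for the unnormalized trace on $M_n$.

\begin{lemma}\label{L:hom}
Let $B$ and $B'$ be unital, separable, simple and nuclear, with traces.
Let $\Lambda$ be a continuous affine map from $\Tr(B')$ to the non-zero positive traces on $B$.
\begin{enumerate}
\item There are $n \geq 1$ and a $*$-homomorphism $\theta \colon B \otimes \W \to M_n(B' \otimes \W)$ with
\[
(\tr \otimes \tau \otimes \tau_\W) \circ \theta = \Lambda(\tau) \otimes \tau_\W \quad \text{for all } \tau \in \Tr(B').
\]
If $\Lambda$ takes values in $\Tr(B)$, we can take $n=1$ and $\theta$ non-degenerate.
\item If $B'$ is $\Z$-stable, there is a $*$-homomorphism $\theta \colon B \otimes \W \to M_n(B')$ with
\[
(\tr \otimes \tau) \circ \theta = \Lambda(\tau) \otimes \tau_\W \quad \text{for all } \tau \in \Tr(B').
\]
\end{enumerate}
\end{lemma}

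\begin{proof}
The dual map $\Lambda^* \colon \Aff\Tr(B) \to \Aff\Tr(B')$ preserves strict positivity.
Choose countable dense rational subspaces $G$ and $G'$ of these two spaces, both containing $1$, with $\Lambda^*(G) \subseteq G'$.
With the strict order they are simple dimension groups whose state spaces are $\Tr(B)$ and $\Tr(B')$ \cite{EHS80}.
Let $C$ and $C'$ be the corresponding unital simple AF algebras.

By Elliott's theorem \cite{Ell76}, $\Lambda^*$ is induced by a $*$-homomorphism $C \to M_n(C')$.
If $\Lambda^*(1) = 1$, it can be taken unital with $n=1$.
Tensor this map with $\id_\W$, and use (C3) to identify $C \otimes \W$ with $B \otimes \W$ and $C' \otimes \W$ with $B' \otimes \W$.
This proves (1).
For (2), compose with the trace-preserving map $B' \otimes \W \to B' \otimes \Z \simeq B'$ given by (C1) and (C2).
\end{proof}

Let $I$ be separable, $D$ unital, and $\theta \colon I \to M_n(D)$ a $*$-homomorphism.
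The multiplier algebra $M(I)$ acts on the Hilbert $D$-module
\[
X_\theta := \ol{\theta(I)D^n}.
\]
Choose positive $w_k \in I$ with $\sum_k w_k^2 = 1$ strictly, and let $e_1,\dots,e_n$ be the standard basis of $D^n$.
The vectors $\theta(w_k)e_l$ form a frame $(x_i)$ of $X_\theta$.
For $\tau \in \Tr(D)$ put $s = (\tr \otimes \tau) \circ \theta$.
Then
\begin{equation}\label{eq:transfer}
\sum_i \tau(\sca{x_i, a x_i}) = \sum_k s(w_k a w_k) = \wt{s}(a) \quad \text{for } 0 \leq a \in M(I).
\end{equation}

\begin{proposition}\label{P:attain}
Let $D$ be unital and regular with a trace, and give it the trivial flow.
Let $\Lambda$ be a continuous affine map from $\Tr(D)$ to the non-zero positive traces on $D$, and let $\om \in \bR$.
Then the family $e^{-\be\om}\Lambda$ is attainable.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:hom}(2) to $c\Lambda$, and let $D \subseteq M(D \otimes \W)$ act on $X_\theta$.
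Put $U_r = e^{ir\om}$.
The transfer operators are $ce^{-\be\om}\Lambda$ by (\ref{eq:transfer}).
Minimality holds because $D$ is simple and $X_\theta \neq 0$.
\end{proof}

The families $e^{-\be\om}\Lambda$ are unbounded in $\be$ unless $\om = 0$.
The following system provides bounded ones.

\begin{proposition}\label{P:thermo}
There is a flow on $\U := \Z^{\otimes\infty}$ with the following properties.
\begin{enumerate}
\item There is a unique KMS state $\vphi_\be$ at every $\be \in \bR$, and $\be \mapsto \vphi_\be$ extends weak*-continuously to $[-\infty,\infty]$.
\item There is an increasing homeomorphism $p \colon [-\infty,\infty] \to [0,1]$ with $p(-\be) = 1-p(\be)$, for which the following holds.
Put $p_0 = p$ and $p_1 = 1-p$.
For $i,j \in \{0,1\}$ there is a non-zero framed correspondence $L_{ij}$ over $\U$, with an invariant frame, whose transfer operator sends $\vphi_\be$ to $p_i(\be)p_j(\be)\vphi_\be$.
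\end{enumerate}
\end{proposition}

\begin{proof}
Take a selfadjoint element of $\Z$ that is uniformly distributed on $[-2,2]$, and truncate it to $[-1,1]$ by functional calculus.
We obtain an element $h$ whose distribution $m$ is symmetric, has atoms at $\pm1$, and has no atom at $0$.
Give each tensor factor of $\U$ the flow implemented by $e^{irh}$.

On a finite tensor product the flow is inner and the trace is unique.
Hence the only KMS state of $\U$ is the infinite tensor power of the state
\[
\tau_\be := \tau_\Z(e^{-\be h}\,\cdot\,)/\tau_\Z(e^{-\be h}).
\]
The densities of these states converge in $L^1(m)$ as $\be \to \pm\infty$, because of the atoms.
This proves (1).

Let $p(\be)$ be the probability of $\{h<0\}$ under $\tau_\be$.
Then
\[
\frac{p(\be)}{1-p(\be)} = \frac{\int_{x<0} e^{-\be x}\,dm(x)}{\int_{x>0} e^{-\be x}\,dm(x)}
\]
increases strictly from $0$ to $\infty$, and the symmetry of $m$ gives $p(-\be) = 1-p(\be)$.

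Put $L_0 = \ol{h_-\Z}$ and $L_1 = \ol{h_+\Z}$.
The module $L_0$ has an invariant frame $(g_k(h))$, where the $g_k$ are non-negative continuous functions with $\sum_k g_k^2 = 1_{[-1,0)}$.
We have $\sum_k \tau_\be(g_k(h)^2) = p_0(\be)$.
The same holds for $L_1$ with $p_1(\be)$.
Now let $L_{ij} := L_i \otimes L_j \otimes \U$, regarded as a Hilbert module over $\Z \otimes \Z \otimes \U = \U$, with the restricted flow.
Let $\U$ act on the left on the last factor.
The product frame gives the stated transfer operator.
\end{proof}

\begin{remark}\label{R:product}
Let $X$ be a minimal framed correspondence over $D$.
Since $\U$ is simple and nuclear, every ideal of $D \otimes \U$ has the form $J \otimes \U$.
Hence $X \otimes L_{ij}$ is minimal over $D \otimes \U$.
Therefore, if $F$ is attainable for $D$, then
\[
\vphi \otimes \vphi_\be \mapsto p_i(\be)p_j(\be)\,(F_\be\vphi) \otimes \vphi_\be
\]
is attainable for $D \otimes \U$.
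By Remark \ref{R:tensor} this formula covers all KMS states of $D \otimes \U$.
\end{remark}

\section{Bundles and traces}

We first place a bundle inside one simplex.
This construction originates in \cite{BEK80}; see also \cite{EllTho21}.

Let $(S,\pi)$ be a non-empty proper simplex bundle over a compact space $\Omega$.
Let $V \subseteq C(S,\bR)$ be the space of functions that are affine on fibres, and let $\Delta$ be the state space of $V$.
For $f \in C(\Omega,\bR)$ and $s \in V^*$ we define $f \cdot s \in V^*$ by
\[
(f \cdot s)(v) := s((f \circ \pi)v).
\]

\begin{proposition}\label{P:simplex}
With this notation:
\begin{enumerate}
\item $\Delta$ is a metrizable Choquet simplex, and evaluation embeds $S$ in $\Delta$, affinely on each fibre.
\item Let $k \in C(\Omega,\bR)$ satisfy $k \geq 1$, with equality at no more than one point, and let $s \in \Delta$.
Then $\|k \cdot s\| \leq 1$ if and only if $s \in S$ and $k(\pi(s)) = 1$.
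In this case $k \cdot s = s$.
\item For each non-empty fibre $S_\om$ there is a continuous affine retraction $\Delta \to S_\om$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $V$ is a separable complete order unit space, so $V = \Aff\Delta$.
To show that $\Delta$ is a simplex it suffices to interpolate between $f_1,f_2 < g_1,g_2$ in $V$ \cite[Section II.3]{Alf71}.

On each fibre there is a strict affine interpolant, because the fibre is a simplex.
The restrictions of the elements of $V$ to a fibre contain the constants and separate points, so they are dense among its continuous affine functions.
Thus the interpolant can be chosen in $V$.
By compactness it interpolates strictly over a neighbourhood of the base point.
A partition of unity on $\Omega$ patches finitely many such interpolants into a global one.
The rest of (1) is immediate.

For (2), extend $s$ to a probability measure on $S$.
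If $\|k \cdot s\| = s(k \circ \pi) \leq 1$, then this measure is concentrated on the single fibre where $k \circ \pi = 1$.
Hence $s$ is its barycentre in that fibre.
The converse and the last assertion are clear.

By (2), each fibre is the zero set in $\Delta$ of a non-negative element of $V$, and so it is a closed face.
A non-empty closed face of a metrizable simplex is a continuous affine retract, by Lazar's selection theorem \cite{Laz68}.
\end{proof}

Next we make $\Delta$ a retract of the traces of an algebra in a given KK-class.
Affine maps between simplices are tacitly extended to the cones that they generate.

\begin{proposition}\label{P:coeff}
Let $B$ be unital and regular with a trace, and let $\Delta$ be a metrizable Choquet simplex.
Let $j \colon \Tr(B) \to \Delta$ and $R \colon \Delta \to \Tr(B)$ be continuous affine maps with $R \circ j = \id$.
Then there are a unital regular C*-algebra $D$, a unital inclusion $B \subseteq D$ that is a KK-equivalence, and continuous affine maps
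\[
\iota \colon \Delta \to \Tr(D) \quad \text{and} \quad \rho \colon \Tr(D) \to \Delta,
\]
such that $\rho \circ \iota = \id$ and $\iota(s)|_B = R(s)$ for all $s \in \Delta$.
\end{proposition}

\begin{proof}
Let $C$ be a unital simple AF algebra with $\Tr(C) = \Delta$, and put $I = C \otimes \W$.
We identify the cone of bounded traces on $I$ with the cone over $\Delta$.
This identification is a homeomorphism, as is seen by evaluating on $C \otimes w$ for a fixed non-zero positive $w \in \W$.

Lemma \ref{L:hom}(1) gives a non-degenerate map $B \otimes \W \to I$ that induces $R$.
It extends to a unital embedding $B \subseteq M(I)$ with
\[
\wt{s}|_B = R(s) \quad \text{for } s \in \Delta.
\]
Put $D_0 = I + B \subseteq M(I)$.
This is a split extension of $B$ by the KK-contractible algebra $I$.
So $D_0$ is nuclear and $B \subseteq D_0$ is a KK-equivalence.
Every non-zero ideal of $D_0$ contains $I$.

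For $c>0$, Lemma \ref{L:hom}(2) gives a map $\theta \colon I \to M_n(B) \subseteq M_n(D_0)$ that induces $cj$.
The Hilbert $D_0$-module $X_\theta$ is a correspondence over $D_0$.
It is minimal, because $I$ acts on it non-degenerately and the entries of $\theta(I)$ generate $B$, which contains the unit, as an ideal.
By (\ref{eq:transfer}) its transfer operator on traces is $\tau \mapsto c\,\wt{j(\tau|_B)}$.

We apply Theorem \ref{T:cut}, with trivial flows, to one half of the map $\tau \mapsto \wt{j(\tau|_B)}$.
We obtain a unital regular algebra $D \supseteq D_0$, whose inclusion is a KK-equivalence.
Restriction identifies the compact set $\Tr(D)$ with
\[
\{\tau \in \Tr(D_0) \mid \wt{j(\tau|_B)} \leq 2\tau\}.
\]
For $s \in \Delta$ put
\[
\iota(s) := \tfrac12 \wt{s} + \tfrac12 \wt{jR(s)}.
\]
Then $\iota(s)|_B = R(s)$, and so $\iota(s)$ belongs to this set.

Conversely, for $\tau$ in this set put $\tau_0 := 2\tau - \wt{j(\tau|_B)}$ and $s := \tau_0|_I$.
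Then $\tau_0$ is a tracial state with $\tau_0|_B = \tau|_B$ and $\tau_0 \geq \wt{s}$.
In particular $\tau|_B - R(s)$ is a positive trace of norm $1-\|s\|$.
Hence
\[
\rho(\tau) := s + j(\tau|_B - R(s))
\]
belongs to $\Delta$, and it depends continuously and affinely on $\tau$.
If $\tau = \iota(s')$, then $\tau_0 = \wt{s'}$ and $\rho(\tau) = s'$.
\end{proof}

\section{The finite algebras}

We work with bundles over $[-\infty,\infty]$, which is no restriction by (\ref{eq:comp}).

\begin{theorem}\label{T:model}
Let $(\ol{S},\pi)$ be a non-empty proper simplex bundle over $[-\infty,\infty]$, let $\Delta$ be its simplex, and put $S = \pi^{-1}(\bR)$.
Let $B$, $j$ and $R$ be as in Proposition \ref{P:coeff}.
Then there is a unital regular C*-algebra $\P$ with a flow, such that:
\begin{enumerate}
\item $B \subseteq \P$ unitally, and the inclusion is a KK-equivalence;
\item there is an isomorphism $s \mapsto (\psi_s,\pi(s))$ from $S$ onto the KMS bundle of $\P$, with $\psi_s|_B = R(s)$.
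\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$, $\iota$ and $\rho$ be given by Proposition \ref{P:coeff}.
Give $D$ the trivial flow, so that
\[
\Eq_\be(D \otimes \U) = \{\tau \otimes \vphi_\be \mid \tau \in \Tr(D)\}.
\]
Define functions on $[-\infty,\infty]$ by $y_0 = p-1$ and $y_1 = p$.
Then
\[
y_0\,p_0(\be) + y_1\,p_1(\be) = p - p(\be).
\]
The functions $f_{il} := 1 + y_i y_l$ are bounded below by $3/4$, and they satisfy
\begin{equation}\label{eq:kernel}
k_\be := \sum_{i,l \in \{0,1\}} p_i(\be)p_l(\be) f_{il} = 1 + (p - p(\be))^2.
\end{equation}
Thus $k_\be \geq 1$, with equality only at the point $\be$.

By Proposition \ref{P:attain} each map $\tau \mapsto \iota(f_{il} \cdot \rho(\tau))$ is attainable for $D$.
By Remark \ref{R:product} and (\ref{eq:kernel}), the family
\[
F_\be(\tau \otimes \vphi_\be) := \iota(k_\be \cdot \rho(\tau)) \otimes \vphi_\be
\]
is attainable for $D \otimes \U$.
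Let $\P$ be the algebra given by Theorem \ref{T:cut}.
Each of the inclusions
\[
B \subseteq D \subseteq D \otimes \U \subseteq \P
\]
is a unital KK-equivalence, which proves (1).

The states in $\Eq_\be(\P)$ correspond to the $\tau \in \Tr(D)$ with
\begin{equation}\label{eq:select}
\iota(k_\be \cdot \rho(\tau)) \leq \tau.
\end{equation}
Suppose that (\ref{eq:select}) holds.
Evaluating at the unit gives $\|k_\be \cdot \rho(\tau)\| \leq 1$.
By Proposition \ref{P:simplex}(2), $\rho(\tau) \in S_\be$ and $k_\be \cdot \rho(\tau) = \rho(\tau)$.
Then (\ref{eq:select}) reads $\iota\rho(\tau) \leq \tau$.
Both sides are states, so $\tau = \iota\rho(\tau)$.
Conversely, $\tau = \iota(s)$ satisfies (\ref{eq:select}) with equality for every $s \in S_\be$.

Therefore $\Eq_\be(\P)$ consists of the unique extensions $\psi_s$ of $\iota(s) \otimes \vphi_\be$, for $s \in S_\be$.
The map $(\psi,\be) \mapsto \rho(\psi|_D)$ is a continuous bijection from the KMS bundle onto $S$.
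It lies over $\bR$ and is affine on fibres, so it is an isomorphism.
Finally $\psi_s|_B = \iota(s)|_B = R(s)$.
\end{proof}

\begin{theorem}\label{T:finite}
Let $A$ be a unital regular C*-algebra with a trace.
Let $(S,\pi)$ be a proper simplex bundle over $\bR$ with $S_0 \simeq \Tr(A)$.
Then $(S,\pi)$ is isomorphic to the KMS bundle of a flow on $A$ that fixes every trace.
\end{theorem}

\begin{proof}
Let $\ol{S}$ be any proper simplex bundle over $[-\infty,\infty]$ that restricts to $S$, and let $\Delta$ be its simplex.
Let $j$ identify $\Tr(A)$ with $S_0 \subseteq \Delta$.
Proposition \ref{P:simplex}(3) gives $R$ with $R \circ j = \id$.

Apply Theorem \ref{T:model} with $B = A$.
The tracial states of $\P$ are the $\psi_s$ with $s \in S_0$, and $\psi_s|_A = j^{-1}(s)$.
So restriction from $\Tr(\P)$ to $\Tr(A)$ is bijective, and $\P \simeq A$ by (C4).
The flow on $\P$ fixes the subalgebra $A$ pointwise, and hence it fixes every trace.
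\end{proof}

For compact bundles we do not need the thermometer.

\begin{theorem}\label{T:periodic}
If in Theorem \ref{T:finite} the space $S$ is compact, then the flow can be chosen $2\pi$-periodic.
Moreover it can be chosen so that its first spectral subspace $Y$ satisfies
\[
1 \in \ol{\operatorname{span}}\, Y^*Y \quad \text{and} \quad 1 \in \ol{\operatorname{span}}\, YY^*.
\]
\end{theorem}

\begin{proof}
Regard $S$ as a bundle over a compact interval $\Omega$, with coordinate function $x$.
Choose $\Delta$, $j$ and $R$ as before, and take $D$, $\iota$ and $\rho$ from Proposition \ref{P:coeff} with $B = A$.
By Proposition \ref{P:attain}, used with $\om = 1$ and with $\om = -1$, the family
\[
F_\be\tau := \tfrac12 e^{-\be}\iota(e^{x} \cdot \rho(\tau)) + \tfrac12 e^{\be}\iota(e^{-x} \cdot \rho(\tau))
= \iota(\cosh(x-\be) \cdot \rho(\tau))
\]
is attainable for $D$.
The proofs of Theorems \ref{T:model} and \ref{T:finite} now apply with $k_\be = \cosh(x-\be)$.
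They show that $\P \simeq A$ and that its KMS bundle is $S$.

The flow on $\P$ is trivial on $D$ and all frequencies are $\pm1$, so it is $2\pi$-periodic.
Let $X_+$ and $X_-$ be summands of $X$ with frequencies $1$ and $-1$.
Both are full, and $Y$ contains $t(X_+)$ and $t(X_-)^*$.
This gives the last assertion.
\end{proof}

\section{The infinite algebras}

If $A$ has no traces, then a flow with equilibrium states cannot fix a unital copy of $A$.
We therefore start from a non-unital algebra with a trace in the KK-class of $A$.
In this section KMS weights and traces are understood to be densely defined and lower semicontinuous.

\begin{proposition}\label{P:single}
Let $A$ be a unital regular C*-algebra without traces, and let $\eps>0$.
Then there is a flow on $A$ with exactly one KMS state at each $\be$ with $|\be| \geq \eps$.
\end{proposition}

\begin{proof}
\emph{Step 1. The coefficient algebra.}
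By (C2) the corona $M(\W)/\W$ contains a copy of $\O_2$, possibly non-unitally.
By (C5) it then contains a copy of $A$.
Let $C \subseteq M(\W)$ be the preimage of this copy.
It is separable and nuclear, and the quotient map $C \to A$ is a KK-equivalence.

Let $\tau$ be a trace on $C$, and write $\tau|_\W = c\tau_\W$.
Then $\tau - c\wt{\tau_\W}$ is a trace that vanishes on $\W$.
It descends to $A$, so it is zero.
Thus all traces on $C$ are bounded, and $C$ has a unique tracial state.

Put $D = C \otimes \Z$ and $I = \W \otimes \Z$.
Then $I$ is the smallest non-zero ideal of $D$, and $D \subseteq M(I)$.
The unique tracial state $\tau_D$ of $D$ is the canonical extension of that of $I$.

For $c>0$, Lemma \ref{L:hom}(2) gives a map $\theta \colon I \to M_n(\Z)$ that scales the trace by $c$.
The external tensor product $C \otimes X_\theta$ is a full Hilbert $D$-module.
We let $D \subseteq M(I)$ act on it through the second factor.
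This correspondence is minimal, because $I$ acts non-degenerately.
Choose positive $c_k \in C$ with $\sum_k c_k^2 = 1$ strictly, and use the frame $(c_k \otimes x_i)$.
By (\ref{eq:transfer}) the transfer operator sends $\tau_D$ to $c\tau_D$.
So the identity map is attainable for $D$.

\smallskip
\emph{Step 2. The Toeplitz-Pimsner algebra.}
By Remark \ref{R:product} the family
\[
F_\be(\tau_D \otimes \vphi_\be) := \frac{p_0(\be)p_1(\be)}{p_0(\eps)p_1(\eps)}\,\tau_D \otimes \vphi_\be
\]
is attainable for $D \otimes \U$.
The function $p_0p_1$ is even and strictly decreasing in $|\be|$.
Theorem \ref{T:cut} thus gives a regular algebra $\P$ that is KK-equivalent to $A$.
It has one KMS state at each $|\be| \geq \eps$, and none at other $\be$.

We claim that every KMS weight $\psi$ on $\P$ is bounded; at $\be = 0$ we include all traces.
The flow fixes $C \subseteq \P$ pointwise.
Let $f,g \in C$ be positive with $gf = f$.
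Choose $a \in \P$ with $\psi(a^*a)<\infty$ and $\|a^*a - g\| < 1/2$.
Then $f^2 \leq 2fa^*af$.
Since $f$ is fixed by the flow, we get
\[
\psi(f^2) \leq 2\|f\|^2\psi(a^*a) < \infty.
\]
Hence $\psi|_C$ is a densely defined trace, and it is bounded by Step 1.
An approximate unit of $C$ is one for $\P$, so $\psi$ is bounded by lower semicontinuity.

In particular $\P$ has no traces, and so it is purely infinite by (C5).

\smallskip
\emph{Step 3. A corner.}
Choose a non-zero projection $e \in \P$ whose class corresponds to $[1_A]$ under the KK-equivalence.
Then $e\P e \simeq A$ by (C5).
By functional calculus we may assume that $e$ is in the domain of the generator $\delta$ of the flow $\si$.

The element $b = [e,\delta(e)]$ is skew-adjoint and satisfies $\delta(e) + [b,e] = 0$.
So the perturbed flow with generator $\delta + [b,\cdot\,]$ fixes $e$.
It has the form $\operatorname{Ad}u_r \circ \si_r$ for a unitary cocycle $u$.

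The full Hilbert $\P$-module $e\P$ carries the isometries $\xi \mapsto u_r\si_r(\xi)$, which induce the perturbed flow on $e\P e$.
By \cite[Theorem 3.2]{LacNes04}, induction along such a module is a bijection between the rays of KMS weights on $\P$ and those on $e\P e$.
For $|\be| \geq \eps$ there is exactly one such ray on $\P$, by Step 2.
Hence $e\P e$ has exactly one KMS state at these $\be$.
\end{proof}

\begin{theorem}\label{T:infinite}
Let $A$ be a unital regular C*-algebra without traces.
Every proper simplex bundle $(S,\pi)$ over $\bR$ with $S_0 = \emptyset$ is isomorphic to the KMS bundle of a flow on $A$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:model} to the bundle (\ref{eq:comp}) with $B = \Z$.
Here $j$ picks any point of $\Delta$, and $R$ is constant.
The resulting algebra $\P$ has no traces, and $\bC \subseteq \P$ is a KK-equivalence.
So $\P \simeq \O_\infty$ by (C5), and we have a flow on $\O_\infty$ with KMS bundle $S$.

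The set $\pi(S)$ is closed, so it misses some interval $(-\eps,\eps)$.
Give $A$ the flow of Proposition \ref{P:single}, and consider the product flow on $A \otimes \O_\infty \simeq A$.
For $|\be|<\eps$ there are no KMS states, because $\O_\infty$ has none.
For $|\be| \geq \eps$, restriction to $\O_\infty$ is a bijection on KMS states by Remark \ref{R:tensor}.
Hence restriction is an isomorphism of bundles.
\end{proof}

This completes the proof of the Main Theorem.

\section{Comments and applications}

\subsection{Correspondences of finite rank}

The correspondences above have infinite rank.
For compact bundles we can return to the setting of \cite{Kak17}.

\begin{corollary}\label{C:rank}
Let $A$ be a unital regular C*-algebra with a trace, and let $(S,\pi)$ be a compact proper simplex bundle over $\bR$ with $S_0 \simeq \Tr(A)$.
Then there is a correspondence $Y$ of finite rank such that $\O_Y \simeq A$, and the KMS bundle of the gauge action is $(S,\pi)$.
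For $\be>0$ the equilibrium states of infinite type on $\T_Y$ form the simplex $S_\be$.
\end{corollary}

\begin{proof}
The spectral subspace $Y$ of Theorem \ref{T:periodic} is an imprimitivity bimodule over the unital fixed point algebra.
In particular it has a finite frame.
By \cite[Theorem 3.1]{AEE98} we have $A \simeq \O_Y$ equivariantly.
The states of infinite type on $\T_Y$ are those that factor through $\O_Y$ \cite[Section 4]{Kak17}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A$ be unital and regular with more than one trace.
Let $\tau$ be a tracial state that is not extreme, and put
\[
S = (\Tr(A) \times \{0\}) \cup (\{\tau\} \times \bR).
\]
We obtain a flow with a unique equilibrium state at each $\be \neq 0$, and these states converge to a non-extreme trace as $\be \to 0$.

This shows that simplicity cannot be dropped from the Main Theorem.
Every flow on $\Z \oplus \Z$ preserves the summands.
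So a unique equilibrium state vanishes on one of them, and every limit of such states at $\be = 0$ is an extreme trace.
\end{example}

\begin{example}
Let $A$ be unital and regular with a trace.
Applying Theorem \ref{T:cut} to $D = A$ and $F_\be = \cosh(\be)\id$ gives a periodic flow on $\P \simeq A$ with no equilibrium states at $\be \neq 0$.
By \cite{PowSak75} this flow is not approximately inner.
For UHF algebras we recover in this way the failure of the Powers-Sakai conjecture \cite{MatSat14}.
\end{example}

\subsection{Several parameters}

Let $\si$ be an action of $\bR^n$, describing for instance an energy and $n-1$ conserved charges.
For $\be \in \bR^n$ consider the KMS states at inverse temperature $1$ for the flow $r \mapsto \si_{r\be}$.
As $\be$ varies they form the KMS bundle of $\si$ over $\bR^n$.

\begin{theorem}
Let $A$ be a unital regular C*-algebra with a trace.
Every proper simplex bundle $(S,\pi)$ over $\bR^n$ with $S_0 \simeq \Tr(A)$ is isomorphic to the KMS bundle of an action of $\bR^n$ on $A$.
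\end{theorem}

\begin{proof}
Compactify $S$ as in (\ref{eq:comp}), and choose $D$, $\iota$ and $\rho$ as in Theorem \ref{T:finite}.
Let $\bR^n$ act on $\U^{\otimes n}$ coordinatewise.
The unique KMS state at $\be$ is $\vphi_{\be_1} \otimes \cdots \otimes \vphi_{\be_n}$.

For each $m \leq n$, use the correspondences $L_{il}$ in the $m$-th factor and the identity correspondence in the other factors.
Pair them with the functions $n^{-1}f_{il}$ of the $m$-th coordinate.
All frames are invariant under $\bR^n$, so one correspondence $X$ serves for all the flows $r \mapsto \si_{r\be}$.
Equation (\ref{eq:kernel}) becomes
\[
k_\be(x) = 1 + \frac1n\sum_{m=1}^n (p(x_m) - p(\be_m))^2.
\]
Again $k_\be \geq 1$, with equality only at $\be$.
The remainder of the proofs of Theorems \ref{T:model} and \ref{T:finite} is unchanged.
\end{proof}

\section{KMS${}_\infty$-states}

A \emph{KMS${}_\infty$-state} is a weak*-limit of KMS states as $\be \uparrow \infty$.
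These states form the fibre at $+\infty$ of the closure of the KMS bundle in $\mathcal{S}(A) \times [-\infty,\infty]$, where $\mathcal{S}(A)$ is the state space.

\begin{theorem}\label{T:infty}
Let $A$ be a unital regular C*-algebra with a trace.
Let $(\ol{S},\pi)$ be a proper simplex bundle over $[-\infty,\infty]$ whose fibre at zero is $\Tr(A)$, and put $S = \pi^{-1}(\bR)$.
Then there is a flow $\si$ on $A$ and an isomorphism $S \to S^\si$ that extends to a homeomorphism from the closure of $S$ in $\ol{S}$ onto the closure of $S^\si$ in $\mathcal{S}(A) \times [-\infty,\infty]$.
\end{theorem}

\begin{proof}
Use the given $\ol{S}$ in the proof of Theorem \ref{T:finite}, so that $A \simeq \P = \T_X \otimes \Z$.
All frequencies of $X$ are zero.
For $s \in S$, $a \in D \otimes \U$ and $z \in \Z$, equation (\ref{eq:state}) gives
\[
\psi_s(t(x_\mu) a t(x_\nu)^* \otimes z)
= \delta_{|\mu|,|\nu|}\,(\iota(s) \otimes \vphi_{\pi(s)})(a\sca{x_\nu,x_\mu})\,\tau_\Z(z).
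\]
By Proposition \ref{P:thermo}(1) the right hand side is continuous on all of $\ol{S}$.
The elements on the left span a dense subspace of $\P$.
Hence $s \mapsto \psi_s$ extends continuously to the closure of $S$.

The identity $\rho(\psi_s|_D) = s$ persists by continuity, so the extension is injective.
Its domain is compact, and so $s \mapsto (\psi_s,\pi(s))$ is a homeomorphism onto the closure of $S^\si$.
\end{proof}

\begin{corollary}
Let $A$ be a unital regular C*-algebra with a trace, and let $K$ be a non-empty compact connected metric space.
There is a flow on $A$ with a unique equilibrium state at every $\be \neq 0$, whose space of KMS${}_\infty$-states is homeomorphic to $K$.
\end{corollary}

\begin{proof}
Since $K$ is connected, there is a sequence in $K$ that accumulates at every point and whose consecutive distances tend to zero.
Interpolate linearly between its point masses.
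This gives a continuous curve $\gamma \colon \bR \to \Prob(K)$, constant on $(-\infty,0]$, whose limit set at $+\infty$ consists of all point masses.

Fix $\tau \in \Tr(A)$.
Inside $\Tr(A) \times \Prob(K) \times [-\infty,\infty]$, let $\ol{S}$ be the union of the sets
\[
\{(\tau,\gamma(\be),\be) \mid \be \in \bR\}, \quad
\Tr(A) \times \{\gamma(0)\} \times \{0\}, \quad
\{\tau\} \times \Prob(K) \times \{\pm\infty\}.
\]
This is a proper simplex bundle, and Theorem \ref{T:infty} applies.
\end{proof}

\end{document}
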